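\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{assi*}{(I) Non-negative interaction of finite range}
\newtheorem*{assp*}{(P) Log-H\"older distribution}
\newtheorem*{propg*}{(G.$k$)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\DP}{\mathbb{P}}
\newcommand{\DE}{\mathbb{E}}
\newcommand{\DR}{\mathbb{R}}
\newcommand{\DZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\BM}{\mathbf{M}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\BX}{\mathbf{X}}
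\newcommand{\Bone}{\mathbf{1}}
\newcommand{\BDelta}{\mathbf{\Delta}}
\newcommand{\BPsi}{\mathbf{\Psi}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\prob}[1]{\DP\left\{#1\right\}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A one-cube proof of multi-particle localization]
{A one-cube proof of multi-particle Anderson localization at low energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ekanga's theorem on the $N$-particle lattice Anderson model with a non-negative finite-range interaction and a log-H\"older continuous single-site distribution: near the bottom of the spectrum, the model exhibits exponential spectral localization and strong dynamical localization. The induction concerns a property of a single cube that covers all low energies at once and passes, without loss, to products of non-interacting cubes. The log-H\"older exponent that we require is smaller than the original one.
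\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A system of $N$ interacting quantum particles in a disordered lattice is described by the random operator
\begin{equation}\label{eq:H}
\BH^{(N)}(\omega)=-\BDelta+\sum_{j=1}^N V(x_j,\omega)+\BU
\end{equation}
in $\ell^2((\DZ^d)^N)$, where $V$ is an i.i.d.\ field on $\DZ^d$ and $\BU$ is the interaction. All particles see the same field, so the restrictions of \eqref{eq:H} to distant cubes need not be independent. This is the main obstacle to proving localization.

It was overcome at strong disorder by Chulaevsky and Suhov \cite{CS09a,CS09b}, using multi-scale analysis (MSA), and by Aizenman and Warzel \cite{AW09}, using fractional moments. Ekanga \cite{E12} treated the bottom of the spectrum at arbitrary disorder, assuming only log-H\"older continuity of the distribution of $V$. His proof follows the scheme of von Dreifus and Klein \cite{DK89}, in which one estimates the probability that two cubes are singular at the same energy. With several particles this calls for a covering lemma for separable cubes, a merging procedure for singular cubes, a notion of tunnelling, decay rates depending on the number of particles, and separate inductive steps for three kinds of pairs of cubes.

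The simplifications closest to ours are due to Chulaevsky, at strong disorder. His direct scaling analysis \cite{C11} propagates a bound on the eigenfunctions of one cube, under an additional hypothesis on the conditional distribution of sample means of $V$. In \cite{C12} he works at a fixed energy and recovers the variable-energy bounds afterwards. For H\"older continuous distributions this gives eigenfunctions decaying faster than any power, while exponential decay is obtained under the additional hypothesis. Other approaches include the bootstrap MSA of Klein and Nguyen \cite{KN13} and the continuum fractional moment analysis of Fauser and Warzel \cite{FW15}, both for distributions with a bounded density, and the eigensystem MSA of Bringmann and Mendelson \cite{BM21}, which extends \cite{EK16}.

Here we prove the results of \cite{E12} in full, by propagating the following property of one cube:
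\begin{quote}
\emph{the Green function decays from the center to the boundary at every low energy that is not too close to the spectrum of a concentric rectangle.}
\end{quote}
If two non-interacting cubes have this property, so does their product, with the same constants (Lemma~\ref{lem:product}). Tunnelling and particle-dependent decay rates are therefore not needed. To pass to the next scale we only count the concentric spheres that meet troublesome cubes (Lemma~\ref{lem:step}), so no covering or merging is needed. The induction is then one union bound, and no passage from fixed to variable energy follows it. We quote no result from the theory of random operators, not even for one particle.

What we contribute is the choice of this property and the resulting short argument. The individual tools are known. The distinction between partially and fully interactive cubes and the tensor expansion of the Green function come from \cite{CS09a,CS09b}; non-resonance of rectangles is used with that expansion in \cite{KN13,E12}. The Hausdorff distance between configurations is taken from \cite{AW09,KN13}. Inductions on energy-independent properties of a cube appear in \cite{C11,EK16}, and descent along concentric cubes is a device of Chulaevsky \cite{C11,CS14}. The eigenvalue bound is Stollmann's argument \cite{St00}, as applied in \cite{CS08}, and the initial estimate combines the usual Lifshitz mechanism with the Combes--Thomas conjugation \cite{CT73}. We deduce spectral localization as in \cite{DK89}, and dynamical localization by the argument of Germinet and Klein \cite{GK01} in a form close to that of \cite{C11}.

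Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:scheme} introduces the inductive property and the two probabilistic inputs. The induction is carried out in Section~\ref{sec:induction}, and the results are deduced in Section~\ref{sec:proofs}. The Appendix contains the proof of the eigenvalue concentration bound.

\section{The model and the main results}\label{sec:model}

\subsection{Basic notations}

Fix $N\ge2$ and $d\ge1$. For $1\le n\le N$, a \emph{configuration} of $n$ particles is a point $\Bx=(x_1,\dots,x_n)\in(\DZ^d)^n=\DZ^{nd}$. We write $|\cdot|$ for the max-norm and $|\cdot|_1$ for the $\ell^1$-norm. The operator $\BH^{(n)}$ in $\ell^2(\DZ^{nd})$ is given by \eqref{eq:H} with $n$ in place of $N$, where
\[
(-\BDelta\BPsi)(\Bx)=\sum_{|\By-\Bx|_1=1}\bigl(\BPsi(\Bx)-\BPsi(\By)\bigr).
\]
It is self-adjoint on the domain of its potential. We omit $\omega$ and the superscript $(n)$ when no confusion can arise.

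\subsection{Assumptions}

\begin{assi*}
We have $\BU(\Bx)=\sum_{i<j}\Phi(|x_i-x_j|)$, where $\Phi\colon\{0,1,\dots\}\to[0,\infty)$ vanishes outside $[0,r_0]$ for some integer $r_0\ge0$.
\end{assi*}

\begin{assp*}
The variables $V(a)$, $a\in\DZ^d$, are independent, with a common law $\mu$ such that $0\in\supp\mu\subset[0,\infty)$ and
\begin{equation}\label{eq:logH}
s_\mu(\varepsilon):=\sup_{t\in\DR}\mu\bigl((t,t+\varepsilon]\bigr)\le c_\mu|\ln\varepsilon|^{-2A},\qquad 0<\varepsilon<1,
\end{equation}
where $c_\mu<\infty$ and, for some $p$,
\begin{equation}\label{eq:pA}
p>3Nd,\qquad A>\tfrac32\,2^Np+8Nd.
\end{equation}
\end{assp*}

\begin{remark}
In \cite{E12} it is assumed that $p>6Nd$ and $A>\frac32\,4^Np+9Nd$. This implies \eqref{eq:pA} with the same $p$. The other assumptions are identical.
\end{remark}

\subsection{Statement of the results}

\begin{theorem}[The lower spectral edge]\label{thm:spectrum}
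Assume {\rm(I)} and {\rm(P)}, and let $1\le n\le N$. Almost surely, $[0,4nd]\subset\sigma(\BH^{(n)})\subset[0,\infty)$. In particular, $\inf\sigma(\BH^{(n)})=0$.
\end{theorem}

\begin{theorem}[Exponential localization]\label{thm:exp}
Assume {\rm(I)} and {\rm(P)}. There are non-random $E^*>0$ and $\gamma>0$ such that, almost surely,
\begin{enumerate}[\rm(i)]
\item the spectrum of $\BH^{(N)}$ in $I:=[0,E^*]$ is nonempty and pure point;
\item every eigenfunction $\BPsi$ with eigenvalue in $I$ satisfies $|\BPsi(\Bx)|\le C_{\BPsi}\,\ee^{-\gamma|\Bx|}$ for some $C_{\BPsi}<\infty$ and all $\Bx$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Strong dynamical localization]\label{thm:dyn}
Assume {\rm(I)} and {\rm(P)}, let $I$ be as above, and put $s^*=\frac43p-Nd>3Nd$. For every finite $\BK\subset\DZ^{Nd}$ and every $0<s<s^*$,
\[
\DE\Bigl[\,\sup_{\|f\|_\infty\le1}\bigl\|\,|\BX|^{s/2}f(\BH^{(N)})\,\BP_I\,\Bone_{\BK}\bigr\|_{HS}^2\Bigr]<\infty .
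\]
Here $|\BX|$ is multiplication by $|\Bx|$, $\BP_I$ is the spectral projection of $\BH^{(N)}$ on $I$, and $f$ ranges over Borel functions.\footnote{The supremum is measurable: by Fatou's lemma it may be restricted to a countable dense subset of the unit ball of $C(I)$.}
\end{theorem}

The value of $s^*$ obtained in \cite{E12} is $\frac43p-Nd-1$. From now on we assume (I) and (P), and discard the null event on which $V$ takes a negative value.

\section{The $N$-particle MSA scheme}\label{sec:scheme}

\subsection{The general structure of the analysis}

For integers $L\ge0$, let $C_L(a)=\{b\in\DZ^d:|b-a|\le L\}$ and $\BC_L(\Bu)=\prod_jC_L(u_j)$. For a finite set $\BC\subset\DZ^{nd}$, let $\BH_\BC$ be the restriction of the matrix $\BH$ to $\BC$, and put
\[
\BG_\BC(E)=(\BH_\BC-E)^{-1},\qquad
\partial\BC=\{(\By,\Bz):\By\in\BC,\ \Bz\notin\BC,\ |\By-\Bz|_1=1\}.
\]
Note that $\BH_\BC\ge0$ and $|\partial\BC_L(\Bu)|=2nd(2L+1)^{nd-1}$. Suppose that $E\notin\sigma(\BH_\BC)$ and that a function $\BPsi$ satisfies $\BH\BPsi=E\BPsi$ at all points of $\BC$. Moving the values of $\BPsi$ outside $\BC$ to the right-hand side and inverting $\BH_\BC-E$ gives
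\begin{equation}\label{eq:poisson}
\BPsi(\Bx)=\sum_{(\By,\Bz)\in\partial\BC}\BG_\BC(\Bx,\By;E)\,\BPsi(\Bz),\qquad\Bx\in\BC.
\end{equation}

Since $\mu$ has no atoms, we can fix $\theta\in(0,1]$ with $\mu([0,\theta))\le\frac12$. Given a large integer $L_0\ge r_0$, set
\[
L_{k+1}=\lceil L_k^{3/2}\rceil,\qquad
m=L_0^{-1/5},\qquad
m_k=m+L_k^{-1/5},\qquad
E^*=\tfrac12\theta L_0^{-1/3}.
\]
The letter $c$ denotes constants that may change from line to line and do not depend on $L_0$ or $k$. All statements below are for $L_0$ larger than a threshold depending only on $N,d,p,A,\mu$ and $r_0$.

\begin{definition}[resonant]
For $\Bu\in\DZ^{nd}$, let $\Sigma_k(\Bu)$ be the union of the spectra of $\BH_\BC$ over all rectangles
\[
\BC=C_{\ell_1}(u_1)\times\dots\times C_{\ell_n}(u_n),\qquad 0\le\ell_1,\dots,\ell_n\le L_k .
\]
We call $\Bu$ \emph{$(k,E)$-resonant} if $\dist(E,\Sigma_k(\Bu))\le\ee^{-\sqrt{L_k}}$, and \emph{$(k,E)$-non-resonant} otherwise.
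\end{definition}

\begin{definition}[good]\label{def:good}
We call $\Bu$ \emph{$k$-good} if
\[
\max_{|\By-\Bu|=L_k}\bigl|\BG_{\BC_{L_k}(\Bu)}(\Bu,\By;E)\bigr|\le\ee^{-m_kL_k}
\]
for every $E\le E^*$ at which $\Bu$ is $(k,E)$-non-resonant. Otherwise $\Bu$ is \emph{$k$-bad}.
\end{definition}

By continuity it suffices to test rational $E$, so being $k$-good is an event. It depends only on the values of $V$ in $\bigcup_jC_{L_k}(u_j)$.

\begin{definition}[apart]
Two $n$-particle configurations are \emph{$R$-apart} if one of them has a particle at distance greater than $R$ from every particle of the other. Equivalently, their sets of positions are at Hausdorff distance greater than $R$.
\end{definition}

Put $p_n=2^{N-n+1}p$, so that $p_{n-1}=2p_n$ and $p_N=2p$. We will prove the following statement for every $k\ge0$.

\begin{propg*}
For all $1\le n\le N$ and all $\Bu\in\DZ^{nd}$, we have $\prob{\Bu\text{ is $k$-bad}}\le L_k^{-p_n}$.
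\end{propg*}

\subsection{Eigenvalue concentration bound}

\begin{lemma}\label{lem:wegner}
If $\Bx$ and $\By$ are $2L_k$-apart, then
\[
\prob{\exists E\in\DR:\ \Bx\text{ and }\By\text{ are both $(k,E)$-resonant}}\le c\,L_k^{5Nd-A}.
\]
\end{lemma}

The proof is in the Appendix (Section~\ref{sec:appendix}).

\subsection{Initial scale estimate}

\begin{lemma}\label{lem:initial}
Property {\rm(G.$0$)} holds.
\end{lemma}

\begin{proof}
Write $\ell=L_0$, $\BC=\BC_\ell(\Bu)$ and $R=\lfloor\ell^{1/6}\rfloor$. Let $e$ be the first unit vector of $\DZ^d$, and let $\Be=(e,0,\dots,0)\in\DZ^{nd}$. Outside an event of probability at most $(2\ell+1)^d2^{-R}\le\ell^{-p_n}$, for each $a\in C_\ell(u_1)$ there is $t\in\{0,\dots,R-1\}$ with $V(a+te)\ge\theta$. We show that $\Bu$ is then $0$-good.

For $\phi$ supported in $\BC$, put
\[
w(\By)=V(y_1)|\phi(\By)|^2+|\phi(\By+\Be)-\phi(\By)|^2 .
\]
Since $V,\BU\ge0$, we have $\sum_\By w(\By)\le\langle\phi,\BH\phi\rangle$. Given $\Bx\in\BC$, take $t$ as above for $a=x_1$, and write $\phi(\Bx)$ as $\phi(\Bx+t\Be)$ plus $t$ increments. The Cauchy--Schwarz inequality gives
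\[
|\phi(\Bx)|^2\le\frac R\theta\sum_{i=0}^{R-1}w(\Bx+i\Be).
\]
Summing over $\Bx$, we obtain $\BH_\BC\ge\theta R^{-2}\ge2E^*$.

Now let $E\le E^*$ and $|\By-\Bu|=\ell$. Let $X(\Bx)$ be plus or minus one of the $nd$ coordinates of $\Bx-\Bu$, chosen so that $X(\By)=\ell$. Put $\kappa=3\ell^{-1/5}$ and $\BB=\ee^{\kappa X}(\BH_\BC-E)\ee^{-\kappa X}$. The conjugation multiplies the hopping terms in that one direction by $\ee^{\pm\kappa}$. Since $\kappa^2=o(\ell^{-1/3})$, it follows that
\[
\tfrac12(\BB+\BB^*)\ge\BH_\BC-E-2(\cosh\kappa-1)\ge\tfrac12E^* .
\]
Hence $\|\BB^{-1}\|\le2/E^*$, and
\[
|\BG_\BC(\Bu,\By;E)|=\ee^{-\kappa\ell}|\BB^{-1}(\By,\Bu)|
\le4\theta^{-1}\ell^{1/3}\ee^{-3\ell^{4/5}}\le\ee^{-2\ell^{4/5}}=\ee^{-m_0\ell}.\qedhere
\]
\end{proof}

\section{Multi-scale induction}\label{sec:induction}

In this section $k$ is fixed, $\ell=L_k$ and $L=L_{k+1}$. Thus $\ell^{3/2}\le L\le2\ell^{3/2}$.

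\subsection{Fully and partially interactive cubes}

\begin{definition}
The cube $\BC_\ell(\Bx)$ is \emph{partially interactive} if the particles of $\Bx$ can be divided into two nonempty groups $\Bx'$ and $\Bx''$ whose distance from each other exceeds $2\ell+r_0$. Otherwise it is \emph{fully interactive}.
\end{definition}

\begin{lemma}\label{lem:product}
Let $\BC_\ell(\Bx)$ be partially interactive, with groups $\Bx'$ and $\Bx''$. If $\Bx'$ and $\Bx''$ are $k$-good, then so is $\Bx$.
\end{lemma}

\begin{proof}
On any rectangle $\BC'\times\BC''\subset\BC_\ell(\Bx')\times\BC_\ell(\Bx'')$ the groups do not interact, so that
\begin{equation}\label{eq:tensor}
\BH_{\BC'\times\BC''}=\BH_{\BC'}\otimes\Bone+\Bone\otimes\BH_{\BC''}.
\end{equation}
Let $\Bx$ be $(k,E)$-non-resonant, $E\le E^*$, and let $\By=(\By',\By'')$ satisfy $|\By-\Bx|=\ell$. Exchanging the groups if necessary, we may assume that $|\By'-\Bx'|=\ell$. Let $(\phi_i)$ be a real orthonormal eigenbasis of $\BH_{\BC_\ell(\Bx'')}$, with eigenvalues $\lambda_i\ge0$. By \eqref{eq:tensor}, $\Sigma_k(\Bx')+\lambda_i\subset\Sigma_k(\Bx)$. Thus $\Bx'$ is $(k,E-\lambda_i)$-non-resonant, and $E-\lambda_i\le E^*$. Using \eqref{eq:tensor} again, we find
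\[
\bigl|\BG_{\BC_\ell(\Bx)}(\Bx,\By;E)\bigr|
=\Bigl|\sum_i\phi_i(\Bx'')\phi_i(\By'')\,\BG_{\BC_\ell(\Bx')}(\Bx',\By';E-\lambda_i)\Bigr|
\le\ee^{-m_k\ell},
\]
because $\Bx'$ is $k$-good and $\sum_i|\phi_i(\Bx'')\phi_i(\By'')|\le1$.
\end{proof}

\subsection{Pairs of bad cubes}

\begin{lemma}\label{lem:pairs}
Assume {\rm(G.$k$)}. If $\Bx,\By\in\DZ^{nd}$ are $3N\ell$-apart, then
\[
\prob{\Bx\text{ and }\By\text{ are both $k$-bad}}\le2\ell^{-2p_n}.
\]
\end{lemma}

\begin{proof}
If one of the two cubes is partially interactive, Lemma~\ref{lem:product} shows that its center is $k$-bad with probability at most $2\ell^{-p_{n-1}}=2\ell^{-2p_n}$.

Otherwise both are fully interactive. Say that $x_i$ is farther than $3N\ell$ from all particles of $\By$. Every particle of $\Bx$ is joined to $x_i$ by a chain of at most $N-1$ steps, each of length at most $2\ell+r_0\le3\ell$. Hence every particle of $\Bx$ is farther than $3\ell$ from every particle of $\By$. The two events are then independent, and each has probability at most $\ell^{-p_n}$.
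\end{proof}

\subsection{The deterministic step}

\begin{lemma}\label{lem:step}
Suppose that, whenever $\Bx,\By\in\BC_L(\Bu)$ are $3N\ell$-apart,
\begin{enumerate}[\rm(a)]
\item they are not both $k$-bad, and
\item there is no $E$ at which both are $(k,E)$-resonant.
\end{enumerate}
Then $\Bu$ is $(k+1)$-good.
\end{lemma}

\begin{proof}
Fix $E\le E^*$ at which $\Bu$ is $(k+1,E)$-non-resonant. Call a point of $\BC_L(\Bu)$ \emph{exceptional} if it is $k$-bad or $(k,E)$-resonant. Let
\[
T=\lfloor L/(\ell+2)\rfloor,\qquad\rho_t=t(\ell+2),\qquad
\BS_t=\{\Bz:|\Bz-\Bu|=\rho_t+1\}.
\]

We first show that at most $14N^3$ of the spheres $\BS_0,\dots,\BS_{T-1}$ contain an exceptional point. If there are $k$-bad points in $\BC_L(\Bu)$, fix one of them, $\Bw$, and let $\Bz$ be any such point. Choose $j$ with $|\Bz-\Bu|=|z_j-u_j|$. By (a), $z_j$ is within $3N\ell$ of some $w_i$. So $|\Bz-\Bu|$ is within $3N\ell$ of one of the $n^2$ numbers $|w_i-u_j|$. By (b), the same argument applies to the $(k,E)$-resonant points. The distances from $\Bu$ to the exceptional points are thus covered by $2N^2$ intervals of length $6N\ell$. Each interval contains at most $6N+1\le7N$ of the radii $\rho_t+1$, which proves the claim.

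Now let $|\Bv-\Bu|=L$ and $\BPsi=\BG_{\BC_L(\Bu)}(\cdot,\Bv;E)$. Then $\BH\BPsi=E\BPsi$ on $\BC_{L-1}(\Bu)$. The numbers $b_t=\max_{\BC_{\rho_t}(\Bu)}|\BPsi|$ satisfy
\[
|\BPsi(\Bu)|=b_0\le b_1\le\dots\le b_T\le\ee^{\sqrt L}.
\]
Suppose that $t<T$ and that $\BS_t$ has no exceptional point. Apply \eqref{eq:poisson} in $\BC_{\rho_t}(\Bu)$, where the resolvent has norm at most $\ee^{\sqrt L}$ by the choice of $E$. Then apply it in each cube $\BC_\ell(\Bz)\subset\BC_{\rho_{t+1}-1}(\Bu)$ with $\Bz\in\BS_t$, using Definition~\ref{def:good}. This yields
\[
b_t\le|\partial\BC_{\rho_t}(\Bu)|\,\ee^{\sqrt L}\max_{\BS_t}|\BPsi|
\le|\partial\BC_L(\Bu)|^2\,\ee^{\sqrt L-m_k\ell}\,b_{t+1}
\le\ee^{2\sqrt L-m_k\ell}\,b_{t+1}.
\]
For the other values of $t$ we use $b_t\le b_{t+1}$. Altogether,
\[
|\BPsi(\Bu)|\le\exp\bigl((2T+1)\sqrt L-m_k\ell\,(T-14N^3)\bigr).
\]
Since $L-2L/\ell-\ell\le\ell T\le L$ and $m_k\le1$, the exponent is at most
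\[
-L\Bigl(m_k-\frac{3\sqrt L}{\ell}-\frac2\ell-(14N^3+1)\frac\ell L\Bigr)\le-L\bigl(m_k-c\,\ell^{-1/4}\bigr).
\]
Finally, $m_k-m_{k+1}\ge\ell^{-1/5}-\ell^{-3/10}\ge c\,\ell^{-1/4}$ for large $L_0$. Hence $|\BPsi(\Bu)|\le\ee^{-m_{k+1}L}$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:msa}
If $L_0$ is large enough, then {\rm(G.$k$)} holds for all $k\ge0$.
\end{theorem}

\begin{proof}
The case $k=0$ is Lemma~\ref{lem:initial}. Assume (G.$k$), and let $\Bu\in\DZ^{nd}$. If $\Bu$ is $(k+1)$-bad, then some pair of points violates (a) or (b) in Lemma~\ref{lem:step}. By Lemmas~\ref{lem:pairs} and~\ref{lem:wegner},
\[
\prob{\Bu\text{ is $(k+1)$-bad}}
\le(2L+1)^{2Nd}\bigl(2\ell^{-2p_n}+c\,\ell^{5Nd-A}\bigr)
\le c\bigl(\ell^{3Nd-2p_n}+\ell^{8Nd-A}\bigr).
\]
We have $6Nd<p_n\le2^Np$, so by \eqref{eq:pA} both exponents are strictly less than $-\frac32p_n$. For large $L_0$ the right-hand side is therefore at most $(2\ell^{3/2})^{-p_n}\le L^{-p_n}$.
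\end{proof}

\section{Proof of the results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:spectrum}}

Clearly $\BH^{(n)}\ge0$. For an integer $R\ge1$, the cubes $C_R(a)$ with $a\in(2R+r_0+1)\DZ^d$ are at mutual distance greater than $r_0$. The events that $V\le1/R$ on these cubes are independent and have the same positive probability. Hence, almost surely, for every $R$ at least $n$ of these events occur. On the product of $n$ such cubes, $\BU=0$ and $0\le\sum_jV(x_j)\le n/R$.

Let $E\in[0,4nd]=\sigma(-\BDelta)$ and $\varepsilon>0$. Choose a finitely supported unit vector $\phi$ with $\|(-\BDelta-E)\phi\|<\varepsilon$. For large $R$, a translate $\tilde\phi$ of $\phi$ is supported in the above product, and $\|(\BH^{(n)}-E)\tilde\phi\|<\varepsilon+n/R$. Thus $E\in\sigma(\BH^{(n)})$. \qed

\subsection{Proof of Theorem~\ref{thm:exp}}\label{ssec:exp}

Let $n=N$, and fix $L_0$, and with it $m$ and $E^*$. We begin with three facts, which will also serve for Theorem~\ref{thm:dyn}.

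First, let $\BH\BPsi=E\BPsi$ on $\DZ^{Nd}$, where $E\le E^*$. Since $|\partial\BC_{L_k}(\Bx)|\le\exp(L_k^{4/5})=\ee^{(m_k-m)L_k}$, formula \eqref{eq:poisson} shows that
\begin{equation}\label{eq:mean}
|\BPsi(\Bx)|\le\frac{\ee^{-mL_k}}{|\partial\BC_{L_k}(\Bx)|}\sum_{(\By,\Bz)\in\partial\BC_{L_k}(\Bx)}|\BPsi(\Bz)|
\end{equation}
whenever $\Bx$ is $k$-good and $(k,E)$-non-resonant.

Second, let $\BM_k=\{\Bx:3L_k<|\Bx|\le9L_{k+1}\}$. For $|\Bu|\le L_k$, let $\Omega_k(\Bu)$ be the event that
\begin{itemize}
\item $\Bu$ and all points of $\BM_k$ are $k$-good, and
\item for every $E$, if $\Bu$ is $(k,E)$-resonant, then no point of $\BM_k$ is.
\end{itemize}
Each $\Bx\in\BM_k$ has a particle with $|x_j|>3L_k$, so $\Bx$ and $\Bu$ are $2L_k$-apart. Theorem~\ref{thm:msa} and Lemma~\ref{lem:wegner}, together with $A-5Nd>2p$, give
\begin{equation}\label{eq:omega}
\DP\bigl(\Omega_k(\Bu)^{\mathrm c}\bigr)\le c\,L_{k+1}^{Nd}L_k^{-2p}\le c\,L_{k+1}^{-s^*}.
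\end{equation}

Third, fix $\omega$. By the spectral theorem \cite[Theorem~VIII.4]{RS80}, there are a finite measure space $(\Xi,\nu)$ and a unitary map $\ell^2(\DZ^{Nd})\to L^2(\nu)$ that turns $\BH$ into multiplication by a real function $h$. Let $\xi\mapsto\BPsi_\xi(\Bx)$ be the image of $\delta_\Bx$. Since $\BH\delta_\Bx=\sum_\By\BH(\Bx,\By)\delta_\By$ is a finite sum and $\|\delta_\Bx\|=1$, we have
\begin{equation}\label{eq:gef}
\BH\BPsi_\xi=h(\xi)\BPsi_\xi\ \text{ on $\DZ^{Nd}$ for a.e.\ }\xi,\qquad\int|\BPsi_\xi(\Bx)|^2\,d\nu(\xi)=1 .
\end{equation}
It follows that $\sum_\Bx(1+|\Bx|)^{-2Nd}|\BPsi_\xi(\Bx)|^2$ is integrable, and hence finite for a.e.\ $\xi$. Also $\BPsi_\xi\not\equiv0$ for a.e.\ $\xi$, because the vectors $\delta_\Bx$ span a dense subspace.

We now prove the theorem. By \eqref{eq:omega} and the Borel--Cantelli lemma, almost surely, for every $\Bu$ the event $\Omega_k(\Bu)$ occurs for all large $k$. Fix such an $\omega$. Let $\BPsi\not\equiv0$ be any solution of $\BH\BPsi=E\BPsi$ with $E\in I$ and $|\BPsi(\Bx)|\le C(1+|\Bx|)^{Nd}$, and choose $\Bu$ with $\BPsi(\Bu)\ne0$. At $\Bx=\Bu$, the right-hand side of \eqref{eq:mean} tends to zero as $k\to\infty$. So for all large $k$ the $k$-good point $\Bu$ must be $(k,E)$-resonant. Consequently, for all large $k$, \eqref{eq:mean} holds at every point of $\BM_k$.

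Given $\Bx$ with $|\Bx|$ large, choose $k$ with $6L_k<|\Bx|\le6L_{k+1}$. All points within distance $|\Bx|/2$ of $\Bx$ belong to $\BM_k$, and each application of \eqref{eq:mean} moves the point by $L_k+1$. Starting at $\Bx$, we can thus apply it $\lceil|\Bx|/(2L_k+2)\rceil$ times, ending within distance $|\Bx|$ of $\Bx$. This gives
\[
|\BPsi(\Bx)|\le C(1+2|\Bx|)^{Nd}\,\ee^{-m|\Bx|/3}.
\]
Eigenfunctions are bounded, so (ii) follows with $\gamma=m/4$.

The same bound applies to $\BPsi_\xi$ for a.e.\ $\xi$ with $h(\xi)\in I$. For such $\xi$, $\BPsi_\xi$ is a nonzero element of $\ell^2$, and $h(\xi)$ is an eigenvalue of $\BH$. There are only countably many eigenvalues, so the spectrum in $I$ is pure point. It is nonempty by Theorem~\ref{thm:spectrum}. \qed

\subsection{Proof of Theorem~\ref{thm:dyn}}

The squared Hilbert--Schmidt norm equals
\[
\sum_{\Bu\in\BK}\sum_{\Bx}|\Bx|^s\,|\langle\delta_\Bx,f(\BH)\BP_I\delta_\Bu\rangle|^2,
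\]
so it suffices to treat $\BK=\{\Bu\}$. Let $L_k\ge|\Bu|$, $\omega\in\Omega_k(\Bu)$ and $\Bx\in\BM_k$. Let $J$ be the Borel set of those $E\in I$ at which $\Bu$ is $(k,E)$-non-resonant. For a.e.\ $\xi$, the function $\BPsi_\xi$ satisfies \eqref{eq:mean} at $\Bu$ if $h(\xi)\in J$, and at $\Bx$ if $h(\xi)\in I\setminus J$. Taking $L^2(\nu)$-norms over these two sets of $\xi$ and using \eqref{eq:gef}, we get
\[
\|\BP_J\delta_\Bu\|\le\ee^{-mL_k},\qquad\|\BP_{I\setminus J}\delta_\Bx\|\le\ee^{-mL_k}.
\]
Therefore, for every $f$ with $\|f\|_\infty\le1$,
\[
|\langle\delta_\Bx,f(\BH)\BP_I\delta_\Bu\rangle|\le\|\BP_J\delta_\Bu\|+\|\BP_{I\setminus J}\delta_\Bx\|\le2\ee^{-mL_k}.
\]
Outside $\Omega_k(\Bu)$ we use $\|f(\BH)\BP_I\delta_\Bu\|\le1$. By \eqref{eq:omega},
\[
\DE\Bigl[\,\sup_{\|f\|_\infty\le1}\sum_{\Bx\in\BM_k}|\Bx|^s|\langle\delta_\Bx,f(\BH)\BP_I\delta_\Bu\rangle|^2\Bigr]
\le(9L_{k+1})^s\bigl(4|\BM_k|\,\ee^{-2mL_k}+c\,L_{k+1}^{-s^*}\bigr).
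\]
For $s<s^*$ this is summable in $k$. The sets $\BM_k$ with $L_k\ge|\Bu|$ cover all but finitely many $\Bx$, and each remaining point contributes at most $|\Bx|^s$. \qed

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:wegner}}

Write $\ell=L_k$. We may assume that $|x_j-y_i|>2\ell$ for some $j$ and all $i$. Put $Q=C_\ell(x_j)$, and condition on the values of $V$ outside $Q$. This fixes the set $\Sigma_k(\By)$. Probabilities below refer to the variables in $Q$.

Let $\BC$ be one of the rectangles defining $\Sigma_k(\Bx)$, and let $\lambda(V)$ be the $q$-th smallest eigenvalue of $\BH_\BC$, for a fixed $q$. It is continuous and non-decreasing in each $V(a)$. The $j$-th particle stays in $Q$ throughout $\BC$, so the min-max principle gives $\lambda(V-\varepsilon\Bone_Q)\le\lambda(V)-\varepsilon$ for $\varepsilon>0$. Hence, for every $t\in\DR$,
\begin{equation}\label{eq:stollmann}
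\prob{t<\lambda(V)\le t+\varepsilon}
\le\prob{\lambda(V-\varepsilon\Bone_Q)\le t}-\prob{\lambda(V)\le t}
\le|Q|\,s_\mu(\varepsilon).
\end{equation}
For the last inequality, subtract $\varepsilon$ from the variables in $Q$ one at a time. When the other variables are fixed, the set of values of $V(a)$ for which $\lambda\le t$ is empty, the whole line, or a half-line $(-\infty,\tau]$. The subtraction replaces $\tau$ by $\tau+\varepsilon$, so it increases the probability by at most $s_\mu(\varepsilon)$.

Each of $\Sigma_k(\Bx)$ and $\Sigma_k(\By)$ consists of at most $(\ell+1)^n(2\ell+1)^{nd}\le(2\ell+1)^{2Nd}$ eigenvalues, counted with multiplicity. If $\Bx$ and $\By$ are resonant at the same energy, then an eigenvalue from the first list is within $2\ee^{-\sqrt\ell}$ of one from the second. By \eqref{eq:stollmann} and \eqref{eq:logH}, this has conditional probability at most
\[
(2\ell+1)^{4Nd}\,|Q|\,s_\mu\bigl(5\ee^{-\sqrt\ell}\bigr)\le c\,\ell^{5Nd-A}.
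\]
Averaging over the variables outside $Q$ completes the proof. \qed

\end{document}
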